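\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\A{\mathbb{A}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\cE{\mathcal{E}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\cp}{cup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main-thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Even Artin groups as local fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is local if it is the fundamental group of the complement of a
hypersurface germ in a small ball. We determine which even Artin groups become
local after multiplication by a free abelian group, for all defining graphs
without a triangle labeled $4,4,2$ and for all complete graphs. In the first
case the only obstruction is an induced hyperbolic polygon which is not
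right-angled. In particular, every right-angled Artin group occurs. In the
second case only the quasi-projective groups occur.
\end{abstract}

\maketitle

\section*{Introduction}

The questions of Zariski and Serre on the fundamental groups of curve
complements and of smooth varieties have a local form. Call a group \emph{local}
if it is isomorphic to
$$L(f)=\pi_1(B\setminus\{f=0\}),$$
where $f:(\CC^n,0)\to(\CC,0)$ is a nonzero holomorphic germ and $B$ is a small
ball. Call $G$ \emph{stably local} if $G\times\ZZ^r$ is local for some $r$. The
free abelian factor appears already in the basic example: the group of an affine
plane curve is stably local because its product with $\ZZ$ is the group of a
cone.

Local groups lie between two very different classes. If $B$ need not be small,
or if the ambient germ may be singular, complex geometry imposes no restriction.
Every group with a finite Wirtinger presentation is the group of a curve in a
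bidisk (Rudolph~\cite{Rudolph}), and every finitely presented group is the group
of the link of an isolated singularity (Kapovich--Koll\'ar~\cite{KK}).
Quasi-projective groups, on the other hand, are very special. One of their
properties is known to hold for local groups: the characteristic varieties are
unions of torsion translates of subtori (Libgober~\cite{Libgober},
Budur--Wang~\cite{BW}).

Artin groups are a natural family on which to compare the local and the global
question. Those of spherical type are local by Brieskorn~\cite{Brieskorn}, and
the first ones which are not quasi-projective were found by
Kapovich--Millson~\cite{KM}. Dimca--Papadima--Suciu~\cite[Thm.~11.7]{DPS} proved
that a right-angled Artin group is quasi-projective only if it is a product of
free groups. Building on~\cite{ACM}, Blasco-Garc\'ia and
Cogolludo-Agust\'in~\cite{BC} settled the even case. The graph must be a
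$2$-join of edgeless graphs, segments $S_{2\ell}$ with label $2\ell$, and
triangles $T(4,4,2)$ with labels $4,4,2$.

The local question turns out to have a quite different answer. We call an edge
\emph{light} if its label is $2$ and \emph{heavy} otherwise.

\begin{main-thm}\label{thm-main}
Let $\Gamma$ be an even-labeled graph which does not contain $T(4,4,2)$. The
following conditions on its Artin group $\A_\Gamma$ are equivalent:
\begin{enumerate}
\item $\A_\Gamma$ is stably local.
\item $\A_\Gamma$ is a retract of a local group.
\item\label{cond} Every induced cycle of $\Gamma$ which contains a heavy edge is
a triangle $T(2\ell,2,2)$.
\end{enumerate}
When they hold, $\A_\Gamma\times\ZZ^r$ is, for some $r$, both the group of the
complement of a surface germ in $\CC^3$ and the fundamental group of the Milnor
fiber of a surface germ in $\CC^3$.
\end{main-thm}

Thus every right-angled Artin group is stably local, and so is the Artin group
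of every even tree. By contrast, the square with labels $4,2,2,2$ does not give
a stably local group, although its characteristic varieties have the required
form. The second result says that the new examples disappear when the graph has
no missing edges.

\begin{main-thm}\label{thm-complete}
Let $\Gamma$ be a complete even-labeled graph. Then $\A_\Gamma$ is stably local
if and only if it is a retract of a local group, and if and only if it is
quasi-projective.
\end{main-thm}

We do not obtain a classification for the non-complete graphs which contain
$T(4,4,2)$. For them we only have the necessary conditions given by
Corollaries~\ref{cor-polygon} and~\ref{cor-tetra}. Nor do we determine the least
possible $r$.

The proofs rest on two general facts about local groups. The first is that the
quotient of a local group obtained by making the loop of a holomorphic arc
central is again local (Proposition~\ref{prop-arcs}). We apply it to products of
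binomials. The second is an obstruction which comes from the weights in the
cohomology of finite covers (Proposition~\ref{prop-weights}). The use of weights
to restrict fundamental groups goes back to Morgan~\cite{Morgan}, and the
passage to finite index subgroups of Artin groups is also the strategy
of~\cite{BC}.

Section~\ref{sec-settings} fixes the terminology, and
section~\ref{sec-prelim} contains the general results. The germs are constructed
in section~\ref{sec-realize}. In section~\ref{sec-hyp} the obstruction is
applied to the graphs of hyperbolic reflection groups. Both theorems are deduced
in section~\ref{sec-proofs}, which is followed by an example.

\section{Settings and definitions}\label{sec-settings}

\subsection{Artin groups}
Let $\Gamma$ be a finite simple graph with vertex set $V$ and a label $m_e\ge2$
on each edge. The group $\A_\Gamma$ is generated by $V$, with one relation
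$aba\cdots=bab\cdots$ for each edge $e=\{a,b\}$, both sides having length $m_e$.
Adding the relations $v^2=1$ gives the Coxeter group $W_\Gamma$. The graph is
\emph{even} if all its labels are even. For $m_e=2\ell$ the relation is
equivalent to
\begin{equation}\label{eq-artin}
[a,(ab)^\ell]=1,
\end{equation}
and $(ab)^\ell$ then commutes with $b$ as well. If $\Gamma$ is even and
$\Gamma'$ is an induced subgraph, killing the other vertices is a retraction
$\A_\Gamma\to\A_{\Gamma'}$. The \emph{$2$-join} of two graphs is their join with
all new edges light. Its Artin group is the direct product.

\subsection{Local groups}\label{sec-local}
We use the following standard facts.
\begin{itemize}
\item[(L1)] By the conic structure of analytic sets, for any basis of
neighborhoods $N$ of $0$ the inverse system $\pi_1(N\setminus\{f=0\})$ is
pro-isomorphic to $L(f)$.
\item[(L2)] $H_1(L(f);\ZZ)$ is free on the meridians of the irreducible
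components of $\{f=0\}$. Dropping a component divides $L(f)$ by the normal
closure of its meridian.
\item[(L3)] If $n\ge3$, restricting $f$ to a generic linear $\CC^3$ does not
change $L(f)$~\cite{HL}.
\item[(L4)] $L(f(x)g(y))=L(f)\times L(g)$. In particular, by the Milnor
fibration theorem, the Milnor fiber of $yf(x)$ has fundamental group $L(f)$.
\end{itemize}

An \emph{arc} is a holomorphic germ $\gamma:(\CC,0)\to(\CC^n,0)$ with
$f\circ\gamma\ne0$. The image of a small positive circle defines a conjugacy
class in $L(f)$. Its elements will be called \emph{arc elements}.

\subsection{Cup products}\label{sec-cup}
Cohomology has complex coefficients unless otherwise stated. For a group $G$
write $\cp:\bigwedge^2H^1(G)\to H^2(G)$ for the cup product. Two commuting
elements $g,h$ define a torus class in $H_2(G)$, on which $\cp(x\wedge y)$ takes
the value $x(g)y(h)-x(h)y(g)$. A class in $H^2(G)$ \emph{vanishes on tori} if it
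is zero on all torus classes.

Let $E$ be a $2$-complex with fundamental group $G$, so that
$H^2(G)\subset H^2(E)$, and let $x,y$ be integral cellular $1$-cocycles. The
vectors $(x(\varepsilon),y(\varepsilon))$, for $\varepsilon$ running along the
boundary of a $2$-cell, are the sides of a closed plane polygon. The signed
areas of these polygons form a cochain which represents $\cp(x\wedge y)$. To see
this, map $E$ to $\RR^2/\ZZ^2$, linearly on the edges, and pull back the area
form. We refer to this as the \emph{area formula}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Making arc elements central}

\begin{prop}\label{prop-arcs}
If $g_1,\dots,g_r$ are arc elements of $L=L(f)$, then the quotient of $L$ by the
relations $[g_i,L]=1$ is a local group.
\end{prop}

\begin{proof}
Let $\gamma_i$ be an arc representing $g_i$, let $k_i$ be the order of
$f\circ\gamma_i$, and fix $K>\max k_i$. In the variables
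$(d,s,x)\in\CC^r\times\CC^r\times\CC^n$ put
$$s_i'=s_id_i\prod_{j\ne i}d_j^K,\qquad x'=(d_1\cdots d_r)^Kx,\qquad
\Phi=x'+\sum_i\gamma_i(s_i').$$
Near a general point of $\{d_i=0\}$ one has $\Phi=\gamma_i(cd_i)+O(d_i^K)$,
where $c\ne0$ does not depend on $d_i$. Hence $f\circ\Phi=h\prod d_i^{k_i}$ with
$h$ divisible by no $d_i$. Also, $\Phi$ sends a meridian of $\{d_i=0\}$ to a
conjugate of $g_i$, because for small $d_i\neq 0$ the segment from $\Phi$ to
$\gamma_i(cd_i)$ avoids $\{f=0\}$.

We claim that $(\Phi,d)$ induces an isomorphism $L(f\circ\Phi)\to L\times\ZZ^r$.
Take the closed polydisk of radius $\delta$, and use $(d,s',x')$ as coordinates
on its part where all $d_i\ne0$. For fixed $d$ the pair $(s',x')$ ranges over a
polydisk which grows with each $|d_i|$, while $\Phi$ depends on $(s',x')$ only.
Pushing each $d_i$ radially to $|d_i|=\delta$ is therefore a deformation
retraction of the complement of $\{f\circ\Phi=0\}$ onto
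$$(S^1)^r\times\Big\{(s',x')\in N_\delta\ :\
f\big(x'+\textstyle\sum\gamma_i(s'_i)\big)\ne0\Big\}.$$
Here the polydisks $N_\delta$ form a basis of neighborhoods of $0$. Since
$(s',x')\mapsto(s',\Phi)$ is a local biholomorphism, the claim follows
from~(L1).

By (L2), $L(h)$ is the quotient of $L\times\ZZ^r$ by the normal closure of the
elements $(g_i,e_i)$, where $e_1,\dots,e_r$ is the standard basis. Eliminating
the $e_i$ gives the group in the statement.
\end{proof}

\subsection{Products of binomials}
Let $\sigma=\RR^N_{>0}$. Consider a finite set of pairwise non-proportional
linear forms $\lambda:\ZZ^N\to\ZZ$, each taking both signs on $\sigma$. Assume
that any of them with a common zero in $\sigma$ are part of a basis of the dual
lattice. Their zero sets, the \emph{walls}, cut $\sigma$ into open
\emph{chambers}. Write the Laurent monomial $z^\lambda$ in lowest terms as
$z^{\lambda^+}/z^{\lambda^-}$, and set
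\begin{equation}\label{eq-binomial}
f=z_1\cdots z_N\prod_\lambda\big(z^{\lambda^+}+z^{\lambda^-}\big).
\end{equation}
The next lemma is an elementary instance of the tropical decomposition into
pairs of pants (compare~\cite{Mikhalkin}).

\begin{lem}\label{lem-binomial}
The group $L(f)$ has the following presentation. It is generated by one copy
$\{u_c:u\in\ZZ^N\}$ of the group $\ZZ^N$ for each chamber $c$. The relations are
$u_c=u_{c'}$ whenever $c,c'$ are adjacent along a wall $\lambda$ and
$\lambda(u)=0$. Moreover:
\begin{enumerate}
\item If $u\in\ZZ^N\cap c$, then $u_c$ is an arc element.
\item Let $u\in\ZZ^N\cap\sigma$ lie on exactly one wall $\lambda$, between the
chambers $c\subset\{\lambda<0\}$ and $c'\subset\{\lambda>0\}$. If
$\lambda(\epsilon)=1$ and $j>0$, then $u_c(\epsilon_c\epsilon_{c'}^{-1})^j$ is
an arc element.
\end{enumerate}
\end{lem}

\begin{proof}
In the coordinates $(v,\theta)=(-\log|z|,z/|z|)$, the complement of $\{f=0\}$ in
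the unit polydisk is
$$U=\big(\sigma\times(S^1)^N\big)\setminus
\bigcup_\lambda\{\lambda(v)=0,\ \theta^\lambda=-1\}.$$
Dilations of $v$ show that smaller polydisks give the same homotopy type, so
$\pi_1(U)=L(f)$. We use the convex set $\sigma\times\{1\}\subset U$ as base
point, and we let $u_c$ be the loop of class $u$ in $c\times(S^1)^N$.

The open stars of the faces of the arrangement of walls are convex. They cover
$\sigma$, and their nonempty intersections are again stars. Over the star of a
face which lies on $k$ walls, $U$ is homotopy equivalent to
$(\CC^*\setminus\{-1\})^k\times(S^1)^{N-k}$, the first $k$ coordinates being the
monomials $z^\lambda$. The group of $\CC^*\setminus\{-1\}$ is freely generated
by a large circle (where $\lambda<0$) and a small circle (where $\lambda>0$). So
this piece has the stated presentation for its $2^k$ chambers, and the
presentation of $\pi_1(U)$ follows from van Kampen's theorem.

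For (1) take the arc $z_i=t^{u_i}$. For (2) take
$z_i=t^{u_i}(t^j-1)^{\epsilon_i}$, along which $z^\lambda=t^j-1$ turns $j$ times
around $-1$.
\end{proof}

By joining two chambers with a generic segment one obtains the following rule:
\begin{equation}\label{eq-rule}
u_c=u_{c'}\quad\text{if every wall separating $c$ from $c'$ vanishes on $u$.}
\end{equation}

\subsection{Weights on finite covers}
Let $G_0$ be a normal subgroup of finite index in $G$. Call a linear
endomorphism $D$ of $H^1(G_0)$ \emph{admissible} if it commutes with the action
of $G$, vanishes on the image of $H^1(G)$, and its extension
$$D(x\wedge y)=Dx\wedge y+x\wedge Dy$$
preserves the kernel of $\cp$.

\begin{prop}\label{prop-weights}
Let $G$ be a retract of a local group, and let $\xi\in\bigwedge^2H^1(G_0)$.
Assume that $\cp(\xi)$ vanishes on tori and that $\cp(D\xi)=0$ for every
admissible $D$. Then $\cp(\xi)=0$.
\end{prop}

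\begin{proof}
We will construct endomorphisms $\theta_t$ of $H^1(G_0)$, depending polynomially
on $t\in\CC$ and commuting with $G$, with these properties:
\begin{itemize}
\item[(a)] $\theta_1$ is the identity, and each $\theta_t$ fixes the image of
$H^1(G)$ pointwise;
\item[(b)] $\bigwedge^2\theta_t$ maps $\ker\cp$ into itself;
\item[(c)] if $\cp(\eta)$ vanishes on tori, then
$\cp(\bigwedge^2\theta_0(\eta))=0$.
\end{itemize}
This is enough. Indeed, the admissible endomorphisms form the Lie algebra of the
algebraic group of those automorphisms of $H^1(G_0)$ which commute with $G$, fix
the image of $H^1(G)$ and preserve $\ker\cp$. The identity component of this
group fixes $\xi$ modulo $\ker\cp$. It contains $\theta_t$ for all but finitely
many $t$, because a cofinite subset of $\CC$ is connected. Therefore
$\cp(\bigwedge^2\theta_t(\xi))=\cp(\xi)$ for all $t$, and we take $t=0$.

Suppose first that $G=L(f)$. We may assume that $f$ is a
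polynomial~\cite{Mostowski}. Let $U_0$ be the cover of $U=B\setminus\{f=0\}$
defined by $G_0$. It comes from an algebraic cover of the complement of
$\{f=0\}$ in an \'etale neighborhood of $0$~\cite[XVI.4.1]{SGA4}. Normalize and
resolve. We obtain $j:U_0\hookrightarrow X$, with complement a simple normal
crossing divisor $\bigcup\Delta_i$ which contains the compact fiber $X_0$ over
the origin.

The cohomology of $U_0$ has a functorial mixed Hodge structure with nonnegative
weights, compatible with cup products and with the Leray spectral sequence
$$H^p(X_0,R^qj_*\QQ)=\bigoplus_{|I|=q}
H^p\Big(X_0\cap\bigcap_{i\in I}\Delta_i;\QQ\Big)(-q)\ \Longrightarrow\
H^{p+q}(U_0;\QQ)$$
(see~\cite{DH,Saito}). The displayed term has weights at most $p+2q$. So $H^k$
has weights at most $2k$, and its graded piece of weight $2k$ is its image in
$H^0(X_0,R^kj_*\QQ)$. There are two consequences. First, a class in $H^2(U_0)$
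which vanishes on tori lies in the part of weight at most $3$, since the local
complements of a normal crossing divisor are homotopy equivalent to tori.
Second, $H^1(U)$ is pure of weight $2$, since it is detected by meridians.

Deligne's splitting~\cite{Deligne} grades $H^*(U_0)$ by weight, compatibly with
products, pull-backs and deck transformations. Let $\theta_t$ act on the part of
weight $w$ in $H^k(U_0)$ by $t^{2k-w}$. This is a ring endomorphism, and
(a)--(c) hold.

In general, let $i:G\to L$ and $r:L\to G$ exhibit $G$ as a retract of a local
group. Take the family $\theta_t$ for $r^{-1}(G_0)\subset L$. Then
$i^*\theta_tr^*$ has the required properties for $G_0\subset G$.
\end{proof}

\section{Realizable graphs}\label{sec-realize}

In this section $\Gamma$ is an even graph which satisfies condition
\eqref{cond} of Theorem~\ref{thm-main}, and $\cE$ is its set of heavy edges. We
will encode $\Gamma$ in an arrangement of walls in a convex cone, and then
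correct the group of the germ~\eqref{eq-binomial} by means of
Proposition~\ref{prop-arcs}.

\subsection{The two sides of a heavy edge}
For $e\in\cE$ let $e^\perp$ be the set of common neighbors of its endpoints.
They are joined to both endpoints by light edges. Let $\Gamma_e$ be obtained
from $\Gamma$ by deleting the vertices in $e^\perp$ and the edge $e$, but not
its endpoints. These endpoints lie in different components of $\Gamma_e$.
Otherwise a shortest path between them would form with $e$ an induced cycle of
length at least~$4$.

Give the vertices distinct powers of $2$ as masses. We always write
$e=\{a,b\}$ so that the component $F_e$ of $b$ has smaller total mass than the
component $N_e$ of $a$. Note that a vertex, or an edge other than $e$, meets at
most one component of $\Gamma_e$.

Let $e,e'\in\cE$ be distinct. They are \emph{perpendicular} if
$e'\subset e^\perp$, which is a symmetric relation. We write $e'\prec e$ if $e'$
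meets $F_e$. They are \emph{in conflict} if they are not perpendicular and
neither $e'\prec e$ nor $e\prec e'$ holds.

\begin{lem}\label{lem-sides}
If $e'\prec e$, then $e\not\prec e'$ and $F_{e'}\subsetneq F_e$. If $e,e'$ are
in conflict, then $F_{e'}$ lies in a component of $\Gamma_e$ other than $F_e$.
\end{lem}

\begin{proof}
In both cases $e,e'$ are not perpendicular. Let $C$ be $N_{e'}$ or $F_{e'}$, and
suppose that $C$ does not meet $e$. We claim that $C$ lies in the component of
$\Gamma_e$ which meets $e'$. Choose an endpoint $y$ of $e$ outside $e'^\perp$. A
vertex of $C\cap e^\perp$ would be joined to $y$ by a light edge, which would
force $y\in C$. So $C$ is a connected subgraph of $\Gamma_e$ containing an
endpoint of $e'$. This proves the claim, and with it the second assertion.

If both $e'\prec e$ and $e\prec e'$, the claim gives $N_{e'}\subset F_e$ and
$N_e\subset F_{e'}$, which the masses forbid. So $e'\prec e$ implies that
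$F_{e'}$ does not meet $e$, and then $F_{e'}\subset F_e\setminus\{b\}$.
\end{proof}

Call $I\subset\cE$ a \emph{position} if it contains no pair in conflict, and if
$e'\in I$ and $e'\prec e$ imply $e\in I$. Let $\kappa$ be the empty set, a
vertex or an edge, and put
$$I(\kappa)=\{e\in\cE:\kappa\text{ meets }F_e\}.$$
This is a position by Lemma~\ref{lem-sides}. Indeed, if $e,e'\in I(\kappa)$ were
in conflict, $\kappa$ would meet two components of $\Gamma_e$, so that
$\kappa=e$ and $e\prec e'$. For $e\in\cE$ the set $I(e)\setminus\{e\}$ is also a
position, because $\prec$ is antisymmetric.

To a position $I$ we attach the point $\chi(I)\in\RR^{\cE}$ with coordinates
$$\chi_e=9|F_e|\ \text{ if } e\in I,\qquad
\chi_e=9|F_e|-27|V|\ \text{ if } e\notin I.$$
Thus $\chi_e\ge9$ in the first case and $\chi_e\le-9$ in the second. All these
points, and hence their convex combinations, satisfy
\begin{equation}\label{eq-ineq}
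\chi_e-\chi_{e'}\ge9\ \text{ if } e'\prec e,\qquad
\chi_e+\chi_{e'}\le-9\ \text{ if $e,e'$ are in conflict.}
\end{equation}

\subsection{A polytope}
Consider the following points of $\RR^\cE$. Each carries a set of \emph{marks}
taken from $V\sqcup\cE$.
\begin{itemize}
\item For $\kappa$ empty, a vertex or a light edge, take the point
$\chi(I(\kappa))$, marked by the vertices of $\kappa$.
\item For $e=\{a,b\}\in\cE$, take the five points of the segment from
$\chi(I(e)\setminus\{e\})$ to $\chi(I(e))$ at which $\chi_e=-5,-1,0,1,5$. Their
sets of marks are $\emptyset,\{a\},\{e\},\{b\},\emptyset$ respectively. Only the
coordinate $\chi_e$ varies along this segment.
\end{itemize}
Fix a large integer $M$. Lift each marked point to a larger space $\RR^n$ by
adding the coordinates
$$x_0=1,\qquad p_e=4+\chi_e,\qquad q_e=4-\chi_e\quad(e\in\cE),$$
and, for each $k\in V\sqcup\cE$, a coordinate $x_k$ equal to $1$ if $k$ is a
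mark and to $-M$ otherwise. Let $\Pi$ be the convex hull of the lifted points.

As walls we take the forms $x_k$, for $k\in V\sqcup\cE$, and for each $e\in\cE$
the five forms
$$(\lambda_e^1,\dots,\lambda_e^5)=(p_e,\ p_e+\chi_e,\ \chi_e,\ \chi_e-q_e,\ -q_e).$$
On $\Pi$ the latter change sign at $\chi_e=-4,-2,0,2,4$. Therefore
\begin{equation}\label{eq-order}
\{\lambda_e^i\le0\}\cap\{\lambda_e^j\ge0\}\cap\Pi=\emptyset\qquad(i<j).
\end{equation}

Put $g_v=v$ for $v\in V$, and $g_e=(ab)^{-\ell}$ for a heavy edge $e=\{a,b\}$
with label $2\ell$. We attach elements of $\A_\Gamma$ to some closed subsets of
$\RR^n$. The \emph{cap} $\{x_k\ge0\}$ gets $g_k$. The \emph{half-slabs}
$\{p_e\ge0,\chi_e\le0\}$ and $\{\chi_e\ge0,q_e\ge0\}$ get $a$ and $b$
respectively.

\begin{lem}\label{lem-commute}
If two of these sets meet in $\Pi$, then their elements commute.
\end{lem}

\begin{proof}
The one exception, which we exclude from the statement, is the pair of
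half-slabs of a single edge $e$. These meet only along the wall $\chi_e=0$, so
no chamber lies in both. By~\eqref{eq-ineq}, half-slabs of distinct edges meet
only if the edges are perpendicular. Two caps meet only if some point carries
both marks, since otherwise $x_k+x_{k'}<0$ on $\Pi$. In that case they belong to
the endpoints of a light edge.

It remains to compare the cap of $k$ with the half-slabs of $e=\{a,b\}$. If
$k=e$ or $k\in e^\perp$, then $g_k$ commutes with $a$ and $b$. Otherwise we use
the fact that, for large $M$, the values of $\chi_e$ on the cap are within $1/2$
of the interval spanned by its values at the points marked $k$.

If $k$ is another heavy edge, there is one such point, and $|\chi_e|\ge9$ there.
Now let $k$ be a vertex outside $e^\perp$. For a vertex or edge $\kappa\ne e$
containing $k$, one has $e\in I(\kappa)$ if and only if $k\in F_e$. So if
$k\notin e$, the values are all $\ge9$ or all $\le-9$, and the cap misses both
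half-slabs. If $k=a$ they are all $\le-1$, and if $k=b$ they are all $\ge1$. In
these two cases the cap meets only the half-slab with the same element.
\end{proof}

Both \eqref{eq-order} and Lemma~\ref{lem-commute} say that finitely many closed
sets miss $\Pi$. So they remain true for a small convex neighborhood $\Pi'$ of
$\Pi$, and for the cone $\RR_{>0}\Pi'$. Choose vectors $w_1,\dots,w_N$ in this
cone which generate $\ZZ^n$ and whose positive span contains $\Pi$ in its
interior. They define a surjection $\ZZ^N\to\ZZ^n$ whose real extension maps
$\sigma$ onto that interior.

Pull the walls back to $\sigma$. The coordinates of $\RR^n$ become part of a
basis of the dual of $\ZZ^N$, and the five walls of an edge are disjoint
by~\eqref{eq-order}. Hence Lemma~\ref{lem-binomial} applies. Let $L$ be the
resulting local group.

\subsection{The group}
The \emph{$e$-level} of a chamber is the number $i\in\{0,\dots,5\}$ such that
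exactly the first $i$ of the forms $\lambda_e^j$ are positive on it. A chamber
is \emph{neutral} if all $x_k$, $k\in V\sqcup\cE$, are negative on it and all
its levels are $0$ or~$5$. The unmarked points show that neutral chambers exist,
and that for each $e$ there are neutral chambers of $e$-level $0$ and of
$e$-level $5$.

\begin{prop}\label{prop-realize}
$\A_\Gamma$ is stably local.
\end{prop}

\begin{proof}
Define $\rho:L\to\A_\Gamma$ by
$$\rho(u_c)=\prod_{k:\ x_k>0\text{ on }c}g_k^{\,x_k(u)}\ \prod_{e\in\cE}\rho_e,$$
where, according as the $e$-level of $c$ is $0,1,\dots,5$, the factor $\rho_e$
is
$$1,\qquad a^{-p_e(u)},\qquad a^{\chi_e(u)},\qquad b^{-\chi_e(u)},\qquad
b^{-q_e(u)},\qquad 1.$$
The factors commute by Lemma~\ref{lem-commute}. Crossing a wall which vanishes
on $u$ changes none of them. So $\rho$ is well defined.

For $e=\{a,b\}$ with label $2\ell$, let $y_a,y_e,y_b\in\Pi$ be the three middle
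points of its segment. The points $y_a,y_b$ lie on no wall, so they determine
chambers $c_a,c_b$. The point $y_e$ lies only on the wall $\chi_e$, between
chambers $c^-,c^+$ of $e$-levels $2$ and $3$. Complete the coordinates of
$\RR^n$ to a basis of the dual of $\ZZ^N$. In the dual basis, write $\epsilon^k$
for the vector corresponding to $x_k$, and
$\epsilon^p,\epsilon^\chi,\epsilon^q$ for those corresponding to
$p_e,\chi_e,q_e$.

By~\eqref{eq-rule}, the element $\epsilon^k_c$ depends only on the sign of $x_k$
on $c$. Denote it by $\hat g_k$ when this sign is positive. Likewise
$\epsilon^p_c,\epsilon^\chi_c,\epsilon^q_c$ depend only on the $e$-level of $c$,
which we use as a subscript. Put $\tilde a=\epsilon^\chi_2$ and
$\tilde b=(\epsilon^\chi_3)^{-1}$. Then $\rho(\hat g_k)=g_k$,
$\rho(\tilde a)=a$ and $\rho(\tilde b)=b$.

Consider the following abelian subgroups of $\ker\rho$:
\begin{itemize}
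\item[(i)] $\{u_c:u\in\ZZ^N\}$, for each neutral chamber $c$;
\item[(ii)] $\{u_{c_a}:x_a(u)=-\chi_e(u)\}$ and $\{u_{c_b}:x_b(u)=\chi_e(u)\}$,
for each $e\in\cE$;
\item[(iii)] $\{u_{c^-}(\tilde a\tilde b)^{\ell x_e(u)}:\chi_e(u)=0\}$, for each
$e\in\cE$.
\end{itemize}
Each is a homomorphic image of a lattice. By Lemma~\ref{lem-binomial}, the
lattice points in a nonempty open cone of its real span give arc elements. In
(ii) and (iii) this is a cone around a point of $\sigma$ lying over $y_a$, $y_b$
or $y_e$. Such lattice points generate the lattice. By
Proposition~\ref{prop-arcs}, the quotient $\bar L$ of $L$ in which all these
subgroups are made central is local. They generate a finitely generated central
subgroup $Z\subset\bar L$, and $\rho$ factors through $\bar L/Z$.

We show that the elements $\hat g_v$, $v\in V$, generate $\bar L$ modulo $Z$.
Write $\equiv$ for congruence modulo $Z$. By (i) and~\eqref{eq-rule}, the
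following are $\equiv1$: the basis vectors on which all walls vanish, the
element $\epsilon^k_c$ when $x_k<0$ on $c$, and
$\epsilon^p,\epsilon^\chi,\epsilon^q$ at levels $0$ and $5$.
Using~\eqref{eq-rule} again, $\epsilon^p_i\equiv1$ unless $i=1$,
$\epsilon^q_i\equiv1$ unless $i=4$, and $\epsilon^\chi_i\equiv1$ unless $i=2,3$.
The wall $\lambda_e^2$ vanishes on $\epsilon^p-\epsilon^\chi$, and
$\lambda_e^4$ vanishes on $\epsilon^q+\epsilon^\chi$. Therefore
$\epsilon^p_1\equiv\tilde a^{-1}$ and $\epsilon^q_4\equiv\tilde b^{-1}$.
Finally, (ii) and (iii) give
$$\tilde a\equiv\hat g_a,\qquad\tilde b\equiv\hat g_b,\qquad
\hat g_e\equiv(\hat g_a\hat g_b)^{-\ell}.$$
This accounts for all the generators of $L$.

Next we check the Artin relations in $\bar L$ itself. If $\{v,w\}$ is light,
some chamber has $x_v,x_w>0$, so $\hat g_v$ and $\hat g_w$ commute. If
$e=\{a,b\}$ is heavy, $\tilde a$ and $\hat g_e$ commute because both come from
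the chamber $c^-$. Since $Z$ is central, it follows that
$[\hat g_a,(\hat g_a\hat g_b)^\ell]=1$, which is~\eqref{eq-artin}.

Hence $v\mapsto\hat g_v$ is a section of $\rho:\bar L\to\A_\Gamma$, and
$\bar L\cong\A_\Gamma\times Z$. The group $Z$ is free abelian by~(L2).
\end{proof}

\section{Hyperbolic graphs}\label{sec-hyp}

In this section labels need not be even. Consider a compact Coxeter polygon in
$\HH^2$ or a Coxeter polyhedron of finite volume in $\HH^3$. Its graph $\Gamma$
has a vertex for each facet, and an edge with label $m$ for each pair of facets
meeting at an angle $\pi/m$. Its reflection group is $W=W_\Gamma$.

A \emph{mirror} is the fixed set of a reflection of $W$. A \emph{flat} is a
nonempty intersection of two distinct mirrors, and its \emph{multiplicity} is
the number of mirrors containing it. A co-orientation of a flat puts these
mirrors in cyclic order. There are finitely many $W$-orbits of pairs of mirrors
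which meet. The stabilizer of a mirror acts on it with finite covolume, and so
it is finitely generated.

We will use the following theorem of Minasyan--Mineh~\cite{MM}: in a finitely
generated Kleinian group, every product of finitely many finitely generated
subgroups is closed in the profinite topology. The same then holds for products
of cosets of such subgroups, and it applies to the finite index subgroups
of~$W$.

\subsection{The obstruction}

\begin{thm}\label{thm-obstruction}
Let $W_1\subset W$ be a torsion-free subgroup of finite index. Let $\cY$ be a
$W_1$-invariant set of flats of the same multiplicity $m>2$, with an invariant
co-orientation. Suppose that the class $[\cY]\in H^2(W_1)$ given by intersection
with $\cY$ is nonzero and vanishes on tori. Then $\A_\Gamma$ is not a retract of
a local group.
\end{thm}

\begin{proof}
\emph{Step 1: a first cover.} There is a finite index normal subgroup $W_0$ of
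$W$, contained in $W_1$, with the following property.
\begin{itemize}
\item[($*$)] Let $P,Q$ be co-oriented mirrors and $w\in W_0$. If $P$ meets both
$Q$ and $wQ$, then the pairs $(P,Q)$ and $(P,wQ)$ are in the same $W_1$-orbit.
\end{itemize}
Indeed, write $Z_P$ for the stabilizer of $P$ in $W_1$. If $u\in W_1$ and the
pairs $(P,Q)$, $(P,uQ)$ are in different orbits, then $u\notin Z_PZ_Q$. Only
finitely many such cases have to be considered, and it suffices to choose $W_0$
with $u\notin Z_PW_0Z_Q$ in each of them.

Call a $W_0$-orbit of mirrors a \emph{color}. Taking $Q=P$ in ($*$) shows that
the mirrors of a color are disjoint and can be co-oriented invariantly. We fix
such co-orientations.

\emph{Step 2: a second cover.} Let $P$ be the mirror of a generator $v\in V$.
There are mirrors $P',P''$ crossing $P$ such that $P$ is the only mirror which
meets both. To find them, choose a hyperbolic element $g$ stabilizing $P$ whose
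axis lies in no other mirror, and a mirror $R$ which crosses this axis
transversally. As $k\to\infty$, the mirrors $g^{k}R$ and $g^{-k}R$ converge to
the endpoints of the axis. Suppose that for every $k$ some mirror other than $P$
met both. By local finiteness, one mirror would do so for infinitely many $k$,
and it would contain the axis. So we can take $P'=g^kR$ and $P''=g^{-k}R$ for a
suitable $k$.

Let $H$ be a color not containing $P$. The set
$$\{w\in W_0:\text{ some mirror in $H$ meets both $P'$ and $wP''$}\}$$
does not contain $1$. It is a finite union of sets $Z_{P'}Z_Q\,u\,Z_{P''}$,
where $Q\in H$, $u\in W_0$, and stabilizers are now taken in $W_0$. Hence it
misses some subgroup of finite index. Choose $W_2\subset W_0$, normal and of
finite index in $W$, which misses these sets for all $v$ and $H$.

Call a $W_2$-orbit of mirrors a \emph{sheet}. By construction:
\begin{itemize}
\item[($**$)] If $P\notin H$, every sheet contained in $H$ is disjoint from the
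sheet of $P'$ or from the sheet of $P''$.
\end{itemize}

\emph{Step 3: a relation between cup products.} Let $G_0\subset G=\A_\Gamma$ be
the preimage of $W_2$, with projection $p:G_0\to W_2$. Let $E$ be the
corresponding cover of the presentation complex of $G$. Modulo $W_2$, it has the
following cells: a vertex for each tile of the hyperbolic tiling; two opposite
directed edges for each pair of adjacent tiles; and $2k$ two-cells over each
dual $2k$-gon of the tiling, one for each choice of initial tile.

Send a dual edge to half the difference of its two directed edges, and a dual
polygon to the average of the two-cells over it, coherently oriented. This is a
chain map, since a directed edge lies on $k$ of those $2k$ cells, and it splits
the projection. So $p^*$ is injective on $H^2(W_2)$, and $p^*[\cY]\ne0$.

For a sheet or color $S$ define two cocycles on $E$, both zero on the edges
which do not cross $S$. On a directed edge crossing $S$, the cocycle $\alpha_S$
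is $1$, and $\beta_S$ is $\pm1$ according to the co-orientation. The class
$\beta_S$ lies in $p^*H^1(W_2)$. Put
$$\xi=\sum_{(H,K)}\alpha_H\wedge\alpha_K,\qquad
\xi'=\sum_{(H,K)}\pm\,\beta_H\wedge\beta_K.$$
Both sums run over the ordered pairs of colors such that $K$ immediately follows
$H$ around some flat of $\cY$. The sign compares the co-orientation of that flat
with the one defined by $H$ and $K$. By~($*$), whenever a mirror of $H$ meets a
mirror of $K$, it does so along a flat of $\cY$, in this order and with this
sign.

Apply the area formula. Both $\xi$ and $\xi'$ give zero on a two-cell whose dual
flat is not in $\cY$. Consider a positively oriented two-cell dual to a flat of
$\cY$. Its boundary crosses $m$ distinct colors $H_1,\dots,H_m$ along directed
edges, and then crosses $H_1,\dots,H_m$ again against directed edges. Hence
$\alpha_{H_i}\wedge\alpha_{H_j}$ has area $1$ for $i<j$. The pairs
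$(H_i,H_{i+1})$ contribute $m-1$ to $\xi$, and the pair $(H_m,H_1)$ contributes
$-1$. Each of the $m$ pairs contributes $1$ to $\xi'$. Therefore
\begin{equation}\label{eq-relation}
\cp(\xi)=(m-2)\,p^*[\cY],\qquad\cp(\xi')=m\,p^*[\cY].
\end{equation}
In particular, $\cp(\xi)$ is nonzero and vanishes on tori.

\emph{Step 4: admissible endomorphisms.} Let $D$ be admissible. We claim that
$D\alpha_H$ and $D\beta_H$ lie in $p^*H^1(W_2)$ for every color $H$.

The kernel of $p$ is generated by the conjugates of the squares $v^2$, $v\in V$.
The group $G$ permutes the classes $\alpha_H$ and $\pm\beta_H$, and it commutes
with $D$. So it is enough to show that $D\alpha_H$ and $D\beta_H$ vanish on each
$v^2$. Let $P,P',P''$ be as in Step~2. The loops formed by two opposite edges
crossing $P$ are all homologous to $v^2$. This follows by moving along $P$ from
one dual polygon to the next, because in a dihedral Artin group the Garside
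element conjugates generators to generators.

Suppose that $P\notin H$. Let $S\subset H$ be a sheet, and let $x$ be $\alpha_S$
or $\beta_S$. By~($**$) we may assume that $S$ is disjoint from the sheet $S'$
of $P'$. No two-cell is crossed by both, so $\cp(x\wedge\alpha_{S'})=0$, and
hence
\begin{equation}\label{eq-der}
\cp(Dx\wedge\alpha_{S'}+x\wedge D\alpha_{S'})=0.
\end{equation}
Take a dual $2k$-gon of the flat $P\cap P'$, and a vertex of it adjacent to $P$.
Let $s,s'$ be the generators labeling its sides, with $s$ crossing $P$ at that
vertex. The loops $t=s^2$ and $z=(ss')^k$ based there commute. They cross only
mirrors which contain $P\cap P'$. Thus $x(t)=x(z)=0$, $\alpha_{S'}(t)=0$ and
$\alpha_{S'}(z)=2$. Evaluating~\eqref{eq-der} on this torus gives $Dx(t)=0$.
Summing over the sheets of $H$, we get $D\alpha_H(v^2)=D\beta_H(v^2)=0$.

Suppose now that $P\in H$. The sum of the $\alpha_K$ over all colors is the
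restriction of the length homomorphism of $G$, so $D$ kills it. By the previous
case, $D\alpha_H(v^2)=0$. Conjugation by $v$ fixes $v^2$ and changes the sign of
$\beta_H$, so $D\beta_H(v^2)=0$ as well. This proves the claim.

\emph{Step 5: conclusion.} The automorphism $\iota$ of $G$ which inverts every
generator induces the identity on $W$. It preserves $G_0$, fixes $p^*H^1(W_2)$
pointwise, and sends $\alpha_H$ to $-\alpha_H$. By Step~4, it changes the sign
of $\cp(D\xi)$ and fixes $\cp(D\xi')$. On the other hand,
\eqref{eq-relation} and admissibility give
$$m\cp(D\xi)=(m-2)\cp(D\xi').$$
Hence $\cp(D\xi)=0$ for every admissible $D$. Since $\cp(\xi)$ is nonzero and
vanishes on tori, Proposition~\ref{prop-weights} shows that $G$ is not a retract
of a local group.
\end{proof}

\subsection{Polygons}

\begin{cor}\label{cor-polygon}
Let $C$ be a cycle with a heavy edge and with $\sum_e(1-1/m_e)>2$. Then $\A_C$
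is not a retract of a local group. The same holds for the Artin group of any
even graph which contains $C$ as an induced subgraph.
\end{cor}

\begin{proof}
The cycle $C$ is the graph of a compact hyperbolic polygon. Take for $W_1$ the
group of a closed orientable surface. Take for $\cY$ the orbit of a vertex of
multiplicity $m>2$, co-oriented by the orientation of $\HH^2$. Then $[\cY]\ne0$,
and it vanishes on tori because the abelian subgroups of $W_1$ are cyclic. The
last assertion follows by retracting onto $\A_C$.
\end{proof}

\subsection{Tetrahedra}
The three graphs below are those shown not to be quasi-projective
in~\cite[\S3.2]{BC}.

\begin{cor}\label{cor-tetra}
Let $\Gamma$ be a complete graph on four vertices with labels in $\{2,4\}$,
whose heavy edges form a star with three edges, a path with three edges, or a
$4$-cycle. Then $\A_\Gamma$ is not a retract of a local group. The same holds
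for the Artin group of any even graph which contains $\Gamma$.
\end{cor}

\begin{proof}
These are the graphs of the hyperbolic tetrahedra of finite volume with Coxeter
symbols $[4^{1,1,1}]$, $[4,4,4]$ and $[4^{[4]}]$. We first find a right-angled
reflection subgroup $W'$ of finite index whose graph has an induced cycle $C$ of
length at least $5$, with an edge $\{y,y'\}$ whose flat has multiplicity $4$ for
$W$.

The graph of heavy edges is bipartite. Let $X$ be one of its parts, namely the
center in the case of the star. The union of the $2^{|X|}$ translates of the
tetrahedron under $\langle X\rangle$ is a right-angled polyhedron.

For the $4$-cycle, the graph of this polyhedron is the $1$-skeleton of a cube,
and the edges in two of the three directions have flats of multiplicity $4$.
Removing two opposite vertices leaves the required induced hexagon.

For the star and the path, the graph is a prism with triangles $123$ and
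$1'2'3'$, and the three edges $ii'$ have flats of multiplicity $4$. Double the
polyhedron across the facet $3$. This replaces the vertex $3$ by mirror images
$1'',2''$ of $1',2'$. Now $1,1',3',2'',2$ is an induced pentagon which contains
the edge $11'$.

Let $r:W'\to W_C$ be the retraction. Let $\Sigma\subset W_C$ be a closed
orientable surface group of finite index, and let $W_1$ be a torsion-free
subgroup of finite index in $r^{-1}(\Sigma)$. The Davis complex of $W_C$ is a
plane tiled by squares. Counting the squares of type $\{y,y'\}$, with
orientation, defines a nonzero class in $H^2(\Sigma)$. Its pull-back to $W_1$ is
nonzero, because $r$ is split and restriction to a finite index subgroup is
injective. It also vanishes on tori.

The map $r$ is induced by the cubical map of Davis complexes which collapses the
edges whose type is not in $C$. So the pull-back is represented by a cocycle
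equal to $\pm1$ on the squares of type $\{y,y'\}$ and to $0$ on the others. This
cocycle is intersection with the $W'$-orbit $\cY$ of the flat of $\{y,y'\}$, for
a $W_1$-invariant co-orientation. Theorem~\ref{thm-obstruction} applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-main}}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{prop-realize}.
The even cycles with $\sum(1-1/m_e)\le2$ are the triangles $T(2\ell,2,2)$, the
triangle $T(4,4,2)$, and the square with four light edges. Hence (2) implies (3)
by Corollary~\ref{cor-polygon}. The final statement follows from (L3) and (L4).

\subsection{Proof of Theorem~\ref{thm-complete}}
By~\cite[Thm.~1]{BC}, a complete even graph gives a quasi-projective group
exactly when it is a $2$-join of points, segments $S_{2\ell}$ and triangles
$T(4,4,2)$. The groups $\ZZ$ and $\A_{S_{2\ell}}$ are the local groups of $y$
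and of $y(y-x^\ell)$. The group $\A_{T(4,4,2)}$ is that of the complement $X$ of
a conic and three of its tangent lines in the projective plane~\cite{ACM,BC}.
The complement of the cone over this curve is $X\times\CC^*$, so this group is
stably local. By (L4), every such $2$-join gives a stably local group, which is
in particular a retract of a local group.

Conversely, let $\A_\Gamma$ be a retract of a local group. By
Corollary~\ref{cor-polygon}, every triangle of $\Gamma$ is a $T(2\ell,2,2)$ or a
$T(4,4,2)$. So the graph of heavy edges has no triangles, and two adjacent heavy
edges both have label $4$. A component of this graph with at least four vertices
would contain four vertices spanning one of the graphs of
Corollary~\ref{cor-tetra}. Thus each component is a point, a segment, or a path
with two edges labeled $4$. This means that $\Gamma$ is a $2$-join of the stated
form.

\section{An example}

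Let $\Gamma$ be the square with labels $4,2,2,2$, so that
$$\A_\Gamma=\langle a,b,c,d\mid abab=baba,\ [b,c]=[c,d]=[d,a]=1\rangle.$$
By Theorem~\ref{thm-main}, this group is not a retract of a local group. If one
deletes any edge, or adds a light diagonal, the group becomes stably local.

The restrictions recalled in the introduction do not see this. The displayed
presentation is a Wirtinger presentation, so $\A_\Gamma$ is the group of a curve
in a bidisk. At a character $(t_a,t_b,t_c,t_d)$ its Alexander matrix is
$$\begin{pmatrix}
(1+t_at_b)(1-t_b)&(1+t_at_b)(t_a-1)&0&0\\
0&1-t_c&t_b-1&0\\
0&0&1-t_d&t_c-1\\
t_d-1&0&0&1-t_a
\end{pmatrix}.$$
Rescaling rows and columns shows that its rank depends only on which of the
equations $t_v=1$ and $t_at_b=-1$ hold. So the characteristic varieties of
$\A_\Gamma$ are finite unions of torsion translates of subtori, as they are for
a local group. The obstruction lies in the relation~\eqref{eq-relation} between
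cup products in a finite cover.

\end{document}
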